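\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}\newcommand{\y}{\mathbf{y}}\newcommand{\xt}{\tilde{\mathbf{x}}}
\newcommand{\av}{\mathbf{a}}\newcommand{\g}{\mathbf{g}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\pv}{\mathbf{p}}\newcommand{\tv}{\mathbf{t}}\newcommand{\sv}{\mathbf{s}}
\newcommand{\tht}{\bm{\theta}}\newcommand{\Gm}{\bm{\Gamma}}
\newcommand{\A}{\mathbf{A}}\newcommand{\B}{\mathbf{B}}\newcommand{\Cm}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}\newcommand{\I}{\mathbf{I}}\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}\newcommand{\Rm}{\mathbf{R}}\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Um}{\mathbf{U}}\newcommand{\V}{\mathbf{V}}\newcommand{\W}{\mathbf{W}}
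\newcommand{\X}{\mathbf{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Exact Threshold of High-Dimensional Phase Retrieval with Biased Spatial Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a real signal of dimension $N$ from $T$ noiseless intensity measurements, when the sensing vectors are Gaussian with covariance $\Cm$. Bousseyroux and Potters conjectured that spectral initialization has its phase transition at $N/T=2\tau(\Cm^2)$, where $\tau$ is the normalized trace and $\tau(\Cm)=1$. Zhang, Ji, Venkataramanan and Mondelli showed that a spectral method reaches this value when the spectrum of $\Cm$ is bounded and has no outliers, and asked whether any estimator can do better. We prove that none can, and we remove the restrictions on the spectrum. As soon as no single eigenvalue carries a positive fraction of $\Tr\Cm^2$, weak recovery of $\Cm\x$ has a sharp threshold at $T=(\Tr\Cm)^2/(2\Tr\Cm^2)$, whatever the size of $N$. The threshold is attained by a recursive spectral method whose overlap we obtain in closed form. When $N/T$ is fixed, the critical ratio for the usual overlap is twice the second moment of the limiting spectral law, even with outliers or heavy tails.
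\end{abstract}

\section{Introduction}

Optical and X-ray detectors record the intensity of a wave and lose its phase. Phase retrieval is the task of rebuilding the signal from such records. In the real noiseless model, an unknown $\x\in\R^N$ is probed by known vectors $\av_1,\dots,\av_T$, and one observes
\begin{equation}
m_k=\ip{\av_k}{\x}^2,\qquad 1\le k\le T.
\end{equation}
With $2N-1$ generic vectors, $\x$ is determined up to its sign \cite{balan}. It can be computed by convex relaxation \cite{phaselift} or, more cheaply, by gradient descent \cite{wirtinger} or message passing \cite{schniter}. These iterative methods are usually started from a vector $\y$ whose overlap
\begin{equation}
\rho=\frac{\ip{\x}{\y}^2}{\|\x\|^2\|\y\|^2}
\end{equation}
stays away from zero. Finding such a vector is the weak recovery problem. The standard choice is the top eigenvector of
\begin{equation}\label{M}
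\mathbf{M}=\frac1T\sum_{k=1}^T f(m_k)\av_k\av_k^\top .
\end{equation}

For isotropic Gaussian vectors and a fixed ratio $q=N/T$, this method is well understood. Its overlap was computed in \cite{luli,mm} and optimized over $f$ in \cite{luo}. Mondelli and Montanari \cite{mm} proved that a suitable $f$ succeeds for $q<2$ and that, in the limit of vanishing noise, every estimator fails for $q>2$.

Bousseyroux and Potters \cite{bp} considered $\av_k\sim\mathcal N(\mathbf 0,\Cm)$ with $\tau(\Cm)=1$ and $f(m)=1-1/m$. They computed the overlap when $\Cm$ is a rescaled projector or a Wishart matrix. In both cases they found a transition at
\begin{equation}\label{conj}
q_c=2\tau(\Cm^2),
\end{equation}
and they conjectured that this value is universal. A related benefit of uneven spectra had been shown for expectation propagation in \cite{maxu}.

The closest result to ours is due to Zhang, Ji, Venkataramanan and Mondelli \cite{zjvm}. They computed the overlap of \eqref{M} in generalized linear models, for positive definite $\Cm$ with a bounded spectrum and no outliers. They also optimized the threshold over $f$, which for noiseless phase retrieval gives \eqref{conj}. Their later work \cite{zjvm2} treats orthogonally invariant designs, again with a bounded spectrum. In \cite[Section 6]{zjvm} they ask whether the spectral threshold is information-theoretically optimal for phase retrieval with a correlated design. Maillard, Loureiro, Krzakala and Zdeborov\'a \cite{mlkz} proved a variational formula for the mutual information of such designs with a bounded spectrum. Their weak recovery threshold comes from a local stability analysis, and they point out that the information-theoretic threshold may differ from it. For general covariances, \cite{braun} bounds the sample size of stochastic gradient descent in terms of an effective dimension, without sharp constants.

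Here we answer the question of \cite{zjvm} for noiseless real phase retrieval, and we determine the threshold without bounding the spectrum. The relevant dimension is the effective rank
\begin{equation}
r(\Cm)=\frac{(\Tr\Cm)^2}{\Tr\Cm^2}=\frac{N}{\tau(\Cm^2)},
\end{equation}
familiar from linear regression \cite{bllt}. In these terms \eqref{conj} reads $T=r(\Cm)/2$.

Our lower bound follows the second moment approach of \cite{mm}, with the truncation of the prior and the passage from second moments to estimation used in \cite{banks,perry}. The additional ingredient is a finite-dimensional inequality comparing an arbitrary covariance with an isotropic one of dimension about $r(\Cm)$. For the upper bound, we let the weights in \eqref{M} depend on the past in such a way that the noise part of the resolvent is nearly a martingale. Following a resolvent through rank-one updates is an idea we take from \cite{bss} and, in martingale form, from \cite{cheng}.

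Section \ref{sec:main} states the lower bound, describes the recursive method, shows that the two match, and then returns to the regime of fixed $q$. Section \ref{sec:proofs} proves the theorems. Standard facts and three lemmas are collected in the appendices.

\textbf{Conventions.} Matrices and vectors are in bold. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the operator (or Euclidean), Frobenius and nuclear norms. Limits are taken as $N\to\infty$, $a\sim b$ means $a/b\to1$, and $o_P$, $O_P$ refer to convergence and boundedness in probability. A nonzero matrix $\A\succeq0$ is \emph{diffuse} if $\|\A\|=o(\Tr\A)$, or equivalently if $r(\A)\to\infty$.

\section{Main Results}\label{sec:main}

The covariance $\Cm\succeq0$ is deterministic and known, with $\tau(\Cm)=1$. The signal $\x$ is uniform on the unit sphere, and the $\av_k$ are independent $\mathcal N(\mathbf 0,\Cm)$ vectors, independent of $\x$. This is equivalent to the setting of \cite{bp}, where $\x$ is fixed and $\Cm$ is randomly rotated. An estimator is any measurable function $\y$ of the $\av_k$, the $m_k$ and independent randomness.

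We write $\Gm=\Cm/N$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ sum to $1$. We also set
\begin{equation}
r=r(\Cm)=\frac1{\Tr\Gm^2},\qquad \eta=\frac{\|\Cm\|^2}{\Tr\Cm^2}=r\lambda_1^2 .
\end{equation}
Since $1/r\le\lambda_1\le\eta$, the condition $\eta\to0$ implies $\lambda_1\to0$ and $r\to\infty$. It puts no bound on $\|\Cm\|$ or on $N/r$.

When $T\ll N$, even the signed measurements reveal only a $T$-dimensional projection of $\x$, and $\rho$ vanishes for that reason alone. We therefore allow a weight $\B\succeq0$ and define
\begin{equation}
\rho_\B=\frac{(\x^\top\B\y)^2}{(\x^\top\B\x)(\y^\top\B\y)},
\end{equation}
with $0/0=0$. Thus $\rho_\I=\rho$, while $\rho_{\Cm^2}$ is the overlap between $\Cm\y$ and the vector $\Cm\x=\E[\ip{\av_k}{\x}\av_k\mid\x]$.

\subsection{Below half the effective rank}

\begin{theorem}\label{th:lower}
Assume that $\eta\to0$ and $\limsup 2T/r<1$. For every diffuse $\B$ and every estimator,
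\begin{equation}
\rho_\B=O_P\big(r(\B)^{-1/2}\big).
\end{equation}
In particular $\rho=O_P(N^{-1/2})$, $\rho_\Cm=O_P(r^{-1/2})$ and $\rho_{\Cm^2}=O_P(\eta^{1/2})$.
\end{theorem}

No limit is placed on computation. The bound also holds if the $m_k$ are passed through any noisy channel, since an estimator could add this noise itself.

\subsection{A recursive spectral method}

The method has two parameters: a fixed number $\kappa\in(0,1)$, and a filter $\D$, which is a function of $\Cm$ with $0\preceq\D\preceq\I$. Put
\begin{equation}
A_j=\Tr(\Gm^2\D^j),\qquad c=\frac{\kappa A_2}{A_1}\le\kappa,\qquad T_\D=\frac1{2\kappa A_1},\qquad L=\frac2{1-\kappa}.
\end{equation}
Set aside the last $\lfloor(T-T_\D)/2\rfloor$ measurements and let $\hat\sigma^2$ be the average of their intensities. On the other measurements, run
\begin{equation}\label{rec}
\Rm_0=\frac\kappa N\D,\qquad \Rm_k=\Rm_{k-1}+u_k\Rm_{k-1}\av_k\av_k^\top\Rm_{k-1},\qquad u_k=\frac{m_k}{\hat\sigma^2}-1 .
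\end{equation}
Stop at the first time $k_*$ such that
\begin{equation}\label{stop}
\Tr\big[(\Cm\Rm_{k_*})^2\big]\ge L\Tr\big[(\Cm\Rm_0)^2\big].
\end{equation}
Return an eigenvector $\y$ of $\Rm_{k_*}\Cm$ for its largest eigenvalue, or any vector if \eqref{stop} never occurs. Each step, including the test \eqref{stop}, costs $O(N^2)$ operations.

This is a variant of \eqref{M}. When the inverses exist, the Sherman--Morrison formula gives
\begin{equation}
\Rm_k^{-1}=\Rm_0^{-1}-\sum_{i\le k}f_i\av_i\av_i^\top,\qquad f_i=\frac{u_i}{1+u_i\av_i^\top\Rm_{i-1}\av_i}.
\end{equation}
For $\D=\I$ the first weight is close to $(m_1-1)/(1+\kappa(m_1-1))$. This has the form of the function used in \cite{mm}, and it tends to $1-1/m_1$ as $\kappa\to1$.

\begin{theorem}\label{th:overlap}
Let $\B\succeq0$ be a function of $\Cm$, and let $\lambda_\D$ be the largest eigenvalue of $\Gm$ on the range of $\D$. Assume that
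\begin{itemize}
\item[(i)] $\liminf c>0$ and $\lambda_\D^2=o(A_1)$;
\item[(ii)] $\Gm$, $\Gm^3\D^2$, $\B$, $\B\Gm\D$, $\B\Gm\D^2$ and $\B\Gm^2\D^2$ are diffuse;
\item[(iii)] $\limsup T_\D/T<1$.
\end{itemize}
Then $k_*=(1+o_P(1))T_\D$ and
\begin{equation}\label{formula}
\rho_\B=\frac{[\Tr(\B\Gm\D)]^2}{\Tr\B\,\big[\Tr(\B\Gm^2\D^2)+\gamma\Tr(\B\Gm\D^2)\big]}+o_P(1),
\qquad
\gamma=\frac{\kappa\,[\Tr(\Gm^3\D^2)+4A_1^2]}{(1-c)A_1}.
\end{equation}
\end{theorem}

The proof splits $\Rm_k$ into a rank-one signal part and a noise part. Each grows according to a Riccati equation. The signal part blows up at time $T_\D$, while the noise part would blow up only at the later time $T_\D/c$. The rule \eqref{stop} detects the first of these two events.

\subsection{Above half the effective rank}

\begin{theorem}\label{th:upper}
Assume that $\eta\to0$ and $\limsup r/(2T)<\kappa^2<1$. Take $\D=(\I+s\Gm)^{-1}$, where $s>0$ solves $\Tr(\Gm^2\D)=\kappa\Tr\Gm^2$. The output of \eqref{rec} satisfies
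\begin{equation}
\rho_{\Cm^2}\ge\frac{1-\kappa}5-o_P(1).
\end{equation}
\end{theorem}

By Theorems \ref{th:lower} and \ref{th:upper}, \emph{weak recovery of $\Cm\x$ has a sharp threshold at $T=r/2$, and this threshold is the same for efficient and for unrestricted estimators.}

The assumption $\eta\to0$ cannot be weakened. If $\eta$ stays away from $0$, the top eigenvector of $\Cm$ already has a non-vanishing $\rho_{\Cm^2}$, without any measurement.

As an example, let $\lambda_i$ be proportional to $i^{-a}$. For $0\le a<1/2$ the threshold is $T\sim N(1-2a)/(2(1-a)^2)$. For $a=1/2$ it is $T\sim2N/\log N$, which lies outside the regime of fixed $q$.

\subsection{The phase transition at fixed $q$}

For the usual overlap, we can drop the condition on $\eta$ as well.

\begin{theorem}\label{th:prop}
Assume that $N/T\to q\in(0,\infty)$ and that the eigenvalue distribution of $\Cm$ converges weakly to a law $\mu$ of mean $1$. Let $\tau_j=\int t^j\,d\mu(t)\in[1,\infty]$ and $q_c=2\tau_2$.
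\begin{itemize}
\item[(a)] If $q>q_c$, then $\E\rho\to0$ for every estimator.
\item[(b)] If $q<q_c$, choose $K$ with $\mu(\{K\})=0$ and $\kappa<1$ such that $q<2\kappa t_2$, where $t_j=\int_{[0,K]}t^j\,d\mu(t)$. Let $\D$ be the projector on the eigenvectors of $\Cm$ with eigenvalues at most $K$. The output of \eqref{rec} satisfies, in probability,
\begin{equation}\label{rhoK}
\rho\longrightarrow\frac{t_1^2}{t_2+\frac{\kappa}{1-\kappa}\,t_1\,(t_3/t_2+4t_2)}>0 .
\end{equation}
\end{itemize}
\end{theorem}

If $\tau_3<\infty$, letting $K\to\infty$ and $\kappa\downarrow q/q_c$ in \eqref{rhoK} gives a curve that depends on two moments only:
\begin{equation}\label{curve}
\rho(q)=\frac{q_c-q}{\tau_2\,\big[q_c+q\,(3+\tau_3/\tau_2^2)\big]} .
\end{equation}
For $\Cm=\I$ it equals $(2-q)/(2+4q)$. We do not claim that \eqref{curve} is the largest possible overlap. What is optimal is the point where it vanishes.

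Theorem \ref{th:prop} covers the projector, Wishart and inverse-Wishart models of \cite{bp}, after conditioning on $\Cm$ and normalizing its trace. Their thresholds $2\alpha$, $2(1+p)$ and $2(1+p)$ are thus limits for all estimators. Part (a) also shows that the threshold of \cite{zjvm} is information-theoretically optimal for noiseless real phase retrieval.

Two further consequences concern unbounded spectra. If $\tau_2=\infty$, weak recovery is possible for every $q$. Moreover, the second moment in \eqref{conj} must be that of the limiting law. If $\Cm$ is proportional to $\I+\sqrt N\,\mathbf e_1\mathbf e_1^\top$, then $2\tau(\Cm^2)\to4$, and yet $q_c=2$.

\section{Proof of Results}\label{sec:proofs}

Throughout, we use
\begin{equation}
\xt=\sqrt N\x,\qquad \sigma^2=\x^\top\Cm\x=\xt^\top\Gm\xt,\qquad \tht=\Gm^{1/2}\xt/\sigma .
\end{equation}
The vector $\tht$ has norm $1$. Writing $\av_k=\Cm^{1/2}\g_k$ with $\g_k$ standard Gaussian, we have $m_k=\sigma^2z_k^2$, where $z_k=\ip{\g_k}{\tht}$. Primes refer to an independent copy $\x'$ of the signal, and $\omega=\ip{\tht}{\tht'}$.

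\subsection{Proof of Theorem \ref{th:lower}}

\begin{proof}
Fix $\epsilon\in(0,1)$ such that $T\le(1-\epsilon)r/2$ for large $N$. Put
\begin{equation}
\ell=\lfloor(1-\epsilon/2)r/2\rfloor,\qquad \beta=1+\epsilon/4,\qquad p=\lceil3/\epsilon\rceil,\qquad
\mathcal E_0=\{\x:\tht^\top\Gm\tht\le\beta/r\}.
\end{equation}
We have $\tht^\top\Gm\tht=\xt^\top\Gm^2\xt/\sigma^2$, and both $\Gm$ and $\Gm^2$ are diffuse. By \eqref{F1}, $\mathbb P(\mathcal E_0)\to1$.

Since $\beta(1-\epsilon/2)<1-\epsilon/4$ and $\lambda_1\to0$, Lemma \ref{lem:inverse} gives $\E_{\x'}(1-\omega^2)^{-\ell}\le5/\epsilon$ for all $\x\in\mathcal E_0$ and large $N$. Also $T/\ell+1/p\le1$ for large $N$. H\"older's inequality then shows that, for every nonnegative $Z=Z(\x,\x')$,
\begin{equation}\label{holder}
\E\big[\one_{\mathcal E_0}(\x)\,Z\,(1-\omega^2)^{-T}\big]\le\frac5\epsilon\,\|Z\|_{L^p}.
\end{equation}

Fix $K>0$ and let $\mathcal E=\mathcal E_0\cap\{|\sigma^2-1|\le K/\sqrt r\}$. By \eqref{F1}, $\mathbb P(\mathcal E^c)\le2/K^2+o(1)$. Apply Lemma \ref{lem:second} with $\bar\sigma^2=1+K/\sqrt r$, $\Delta=2K/\sqrt r$ and
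\begin{equation}
\Psi(\x)=(\B^{1/2}\xt)^{\otimes2},\qquad \Phi=\big(\B^{1/2}\y/\|\B^{1/2}\y\|\big)^{\otimes2}.
\end{equation}
Here $\ip{\Phi}{\Psi(\x)}=\rho_\B\,\xt^\top\B\xt$ and $(1-\Delta^2)^{-T/2}\le e^{K^2}+o(1)$. By \eqref{holder} and \eqref{F2},
\begin{equation}
\Big(\E\big[\one_{\mathcal E}\,\rho_\B\,\xt^\top\B\xt\big]\Big)^2\le O(1)\,\big\|(\xt^\top\B\xt')^2\big\|_{L^p}=O(\Tr\B^2),
\end{equation}
with constants depending only on $K$ and $\epsilon$. Now $\xt^\top\B\xt=(1+o_P(1))\Tr\B$, and $K$ is arbitrary, so $\rho_\B=O_P(r(\B)^{-1/2})$. The three special cases follow from $r(\I)=N$, $r(\Cm)=r$ and $r(\Cm^2)\ge1/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:overlap}}

\begin{proof}
Write $n=T_\D$. It tends to infinity because $A_1\le\lambda_1\to0$. Passing to subsequences, we may assume that $c$ converges; its limit lies in $(0,\kappa]$. The matrices $\Sm_k=\Cm^{1/2}\Rm_k\Cm^{1/2}$ satisfy
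\begin{equation}
\Sm_0=\kappa\Gm\D,\qquad \Sm_k=\Sm_{k-1}+u_k\Sm_{k-1}\g_k\g_k^\top\Sm_{k-1},\qquad u_k=z_k^2-1+bz_k^2,
\end{equation}
where $b=\sigma^2/\hat\sigma^2-1=O_P(n^{-1/2})$ by (iii). The time $k_*$ is the first at which $\|\Sm_k\|_F^2\ge L\|\Sm_0\|_F^2$.

\emph{Step 1: the initial condition.} Let $\Gm^+$ be the pseudo-inverse of $\Gm$, and define
\begin{equation}
h_0=\frac1{\tht^\top\Sm_0\tht},\quad \vv_0=h_0\Sm_0\tht,\quad \Q_0=\Sm_0-\frac{\vv_0\vv_0^\top}{h_0},\quad \W=\B^{1/2}(\Gm^+)^{1/2},\quad \X_0=\Q_0\W^\top .
\end{equation}
Then $\Q_0\tht=\mathbf 0$ and $\ip{\vv_0}{\tht}=1$.

By (i), $\Gm^2\D$ is diffuse. By \eqref{F1}, the quadratic form in $\xt$ of this matrix, and of each matrix in (ii), is equivalent in probability to the trace. We condition on $\x$ and on the measurements set aside. Outside an event of arbitrarily small probability, these equivalences and the bound $b=O(n^{-1/2})$ hold with deterministic error terms. We obtain
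\begin{equation}\label{init}
h_0\sim2n,\qquad \|\vv_0\|^2\sim\frac{\Tr(\Gm^3\D^2)}{A_1^2}\le\frac{\lambda_\D}{A_1}=o(\sqrt n),\qquad A_1\W\vv_0=(1+o(1))\B^{1/2}\Gm\D\xt ,
\end{equation}
where the last $o(1)$ is a scalar.

As $\Sm_0\succeq0$, the rank-one part of $\Sm_0$ has norm at most $\|\Sm_0\|\le\lambda_\D=o(n^{-1/2})$. Since $2n\|\Sm_0\|_F^2=c$, it follows that
\begin{equation}
\|\Q_0\|=o(n^{-1/2}),\qquad 2n\|\Q_0\|_F^2\sim c.
\end{equation}
Next, $\X_0$ differs from $\Sm_0\W^\top=\kappa\B^{1/2}\Gm^{1/2}\D$ by a rank-one matrix of squared norm
\begin{equation}
\|\vv_0\|^2\|\W\Sm_0\tht\|^2\le(1+o(1))\frac{\lambda_\D}{A_1}\kappa^2\Tr(\B\Gm^2\D^2)=o\big(\Tr(\B\Gm\D^2)\big).
\end{equation}
Because $\B\Gm\D^2$ is diffuse,
\begin{equation}\label{initX}
F:=\|\X_0\|_F^2\sim\kappa^2\Tr(\B\Gm\D^2),\qquad \|\X_0\|^2=o(F).
\end{equation}
We also put $j=\|\vv_0\|^2+4=o(\sqrt n)$.

\emph{Step 2: separating signal and noise.} Consider the recursion
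\begin{equation}\label{triple}
h_k=h_{k-1}-w_k\zeta_k^2,\qquad \vv_k=\vv_{k-1}+w_k\zeta_k\Q_{k-1}\g_k,\qquad \Q_k=\Q_{k-1}+w_k\Q_{k-1}\g_k\g_k^\top\Q_{k-1},
\end{equation}
where $\zeta_k=\ip{\g_k}{\vv_{k-1}}$ and the weight $w_k$ is defined as follows. Put $d_k=1+u_k\zeta_k^2/h_{k-1}$, and call step $k$ \emph{regular} if
\begin{equation}\label{regular}
h_{k-1}>0,\qquad \frac{\|\vv_{k-1}\|^2}{h_{k-1}}\le2\sqrt L\,\|\Sm_0\|_F,\qquad |d_k-1|\le\frac12 .
\end{equation}
We take $w_k=u_k/d_k$ at regular steps and $w_k=u_k$ at the others.

At a regular step, $h_k=h_{k-1}/d_k>0$, and
\begin{equation}\label{decomp}
\Sm_{k-1}=\Q_{k-1}+\frac{\vv_{k-1}\vv_{k-1}^\top}{h_{k-1}}\quad\Longrightarrow\quad \Sm_k=\Q_k+\frac{\vv_k\vv_k^\top}{h_k}.
\end{equation}
Indeed, dropping the indices and writing $\sv=\Q\g$, both sides of the last identity expand to
\[
\Q+u\,\sv\sv^\top+\frac{u\zeta}h(\sv\vv^\top+\vv\sv^\top)+\frac dh\vv\vv^\top .
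\]

Under the first two conditions of \eqref{regular}, $|d_k-1|\le O(n^{-1/2})\,|u_k|\,\zeta_k^2/\|\vv_{k-1}\|^2$. Given the past, $\zeta_k/\|\vv_{k-1}\|$ is standard Gaussian. This has two consequences. First, all conditional $L^p$ norms of $w_k-(z_k^2-1)$ are $O(n^{-1/2})$, so Lemma \ref{lem:flow} applies to \eqref{triple}. Second, by Markov's inequality with the fourth moment, the probability that only the third condition fails at a given step is $O(n^{-2})$. With probability tending to $1$, this never happens in $O(n)$ steps.

\emph{Step 3: the stopping time.} Fix $\beta>1$ so close to $1$ that $1-\kappa\beta\ge\frac23(1-\kappa)$ and that, by (iii), at least $H=\lfloor\beta n\rfloor$ measurements are available. Let $\X_k=\Q_k\W^\top$. By Lemma \ref{lem:flow} and Step 1, with probability tending to $1$ and uniformly in $k\le H$,
\begin{equation}\label{bounds}
\begin{gathered}
\|\Q_k\|_F^2\le\tfrac45L\|\Sm_0\|_F^2,\qquad \|\Q_k\|=o(n^{-1/2}),\qquad \|\X_k\|^2=o(F),\\
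\|\vv_k\|^2=O(j),\qquad h_k=2(n-k)+o(n).
\end{gathered}
\end{equation}

We claim that every step $k\le\min(k_*,H)$ is regular. If the earlier steps are, then \eqref{decomp} holds at time $k-1<k_*$, with $h_{k-1}>0$. Hence
\[
\|\vv_{k-1}\|^2/h_{k-1}\le\|\Sm_{k-1}\|_F+\|\Q_{k-1}\|_F\le2\sqrt L\|\Sm_0\|_F ,
\]
and the third condition holds by Step 2. This proves the claim.

In particular $h_k>0$ up to time $\min(k_*,H)$. Since $h_H<0$ by \eqref{bounds}, we must have $k_*<H$. From now on, quantities without an index are taken at time $k_*$. We have
\begin{equation}\label{spike}
\frac{\|\vv\|^2}h\ge\|\Sm\|_F-\|\Q\|_F\ge\epsilon_0n^{-1/2}
\end{equation}
for a constant $\epsilon_0>0$. Thus $0<h=O(j\sqrt n)=o(n)$, and \eqref{bounds} gives $k_*\sim n$.

\emph{Step 4: the eigenvector.} By \eqref{spike} and \eqref{bounds}, the rank-one part of $\Sm=\Q+\vv\vv^\top/h$ dominates $\Q$ in operator norm. The largest eigenvalue of $\Sm$ is therefore positive and simple, and its unit eigenvector $\pv$ satisfies $|\ip{\pv}{\vv}|\sim\|\vv\|$. Moreover $\pv$ is proportional to $\Sm\pv$, hence to $\vv+h\Q\pv/\ip{\pv}{\vv}$, and
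\begin{equation}
\Big\|\frac{h\,\W\Q\pv}{\ip{\pv}{\vv}}\Big\|\le\|\X\|\cdot O(\sqrt n\,\|\vv\|)=o\big(\sqrt{njF}\big).
\end{equation}

Each $\Rm_k$ preserves the range of $\Cm$. So $\y$ lies in this range, $\Cm^{1/2}\y$ is proportional to $\pv$, and $\B^{1/2}\y$ is proportional to $\W\pv$. By \eqref{init} and Lemma \ref{lem:flow}(d), $\B^{1/2}\y$ is then proportional to
\begin{equation}
(1+o(1))\B^{1/2}\Gm\D\xt+\bm\xi,\qquad \|\bm\xi\|^2\sim A_1^2\,\frac{2njF}{1-c}\sim\gamma\Tr(\B\Gm\D^2),
\end{equation}
where we used \eqref{init} and \eqref{initX} in the last step. The same lemma shows that the cosines of $\bm\xi$ with $\B^{1/2}\xt$ and with $\B^{1/2}\Gm\D\xt$ tend to $0$. Replacing the three quadratic forms $\xt^\top\B\xt$, $\xt^\top\B\Gm\D\xt$ and $\xt^\top\B\Gm^2\D^2\xt$ by their traces gives \eqref{formula}.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

\begin{proof}
Let $A_0=1/r$. As $s$ goes from $0$ to $\infty$, $A_1$ decreases continuously from $A_0$ to $0$, so $s$ is well defined and $A_1=\kappa A_0$. We apply Theorem \ref{th:overlap} with $\B=\Gm^2$, and use repeatedly that $s\Gm\D=\I-\D$.

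By the Cauchy--Schwarz inequality, $A_2\ge A_1^2/A_0=\kappa A_1$, so $c\ge\kappa^2$. Also $\lambda_\D^2/A_1=\eta/\kappa\to0$ and $T_\D=r/(2\kappa^2)$. This gives (i) and (iii).

For (ii), the matrices $\Gm$ and $\Gm^2$ are diffuse. The matrices $s\Gm^3\D=\Gm^2(\I-\D)$ and $s^2\Gm^4\D^2=\Gm^2(\I-\D)^2$ have norm at most $\lambda_1^2=\eta A_0$. Their traces are respectively equal to $(1-\kappa)A_0$ and at least $(1-\kappa)^2A_0$, so they are diffuse. Finally, since $t\mapsto t^3/(1+st)^2$ is increasing,
\begin{equation}
\|\Gm^3\D^2\|\le\frac{\lambda_1^2}{s(1+s\lambda_1)},\qquad \Tr(\Gm^3\D^2)\ge\frac{\Tr(\Gm^3\D)}{1+s\lambda_1}=\frac{(1-\kappa)A_0}{s(1+s\lambda_1)},
\end{equation}
and $\Gm^3\D^2$ is diffuse too.

It remains to bound \eqref{formula}. The function $t\mapsto t/(1+st)$ is concave. Jensen's inequality with the weights $\lambda_i$ gives $A_1\le A_0/(1+sA_0)$, that is, $sA_1\le1-\kappa$. Moreover $s\Tr(\Gm^3\D^2)=A_1-A_2\le(1-\kappa)A_1$. Hence
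\begin{equation}
s\gamma=\frac{\kappa\,(A_1-A_2+4sA_1^2)}{(1-c)A_1}\le5 .
\end{equation}
It follows that
\begin{equation}
s^2\big[\Tr(\Gm^4\D^2)+\gamma\Tr(\Gm^3\D^2)\big]=\Tr\big[\Gm^2(\I-\D)(\I-\D+s\gamma\D)\big]\le5(1-\kappa)A_0 .
\end{equation}
The numerator in \eqref{formula} is $(1-\kappa)^2A_0^2/s^2$ and $\Tr\B=A_0$. The ratio is therefore at least $(1-\kappa)/5$.
\end{proof}

\subsection{Proof of Theorem \ref{th:prop}}

\begin{proof}
Let $K$ be large and not an atom of $\mu$. Let $\D$ be the spectral projector of $\Cm$ on $[0,K]$, and $\Cm_K=\Cm\D$. Then $\tau(\Cm_K^j)\to t_j$. We have $\lambda_1\le K/N+1-\tau(\Cm_K)$, and $t_1\to1$ as $K\to\infty$. So $\lambda_1\to0$ and $\sigma^2\to1$ in probability.

\emph{Part (b).} Take $\B=\I$ in Theorem \ref{th:overlap}. Here $c=\kappa$, $\lambda_\D\le K/N$, $\Tr(\Gm^j\D)\sim t_jN^{1-j}$ and $T_\D/T\to q/(2\kappa t_2)<1$. All the assumptions hold, and \eqref{formula} reduces to \eqref{rhoK}.

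\emph{Part (a).} We have $r(\Cm_K)/N\to t_1^2/t_2$, which tends to $1/\tau_2$ as $K\to\infty$. Since $q>2\tau_2$, there is an $\epsilon>0$ such that, for each large $K$, the bound $T\le(1-\epsilon)r(\Cm_K)/2$ holds for large $N$.

Fix a small $\delta>0$ and such a $K$ with $t_1>1-\delta$. Let $\omega_K$ be the cosine between $\D\tht$ and $\D\tht'$. Since $\|\Cm_K\|^2=o(\Tr\Cm_K^2)$, inequality \eqref{holder} applies to the normalized version of $\Cm_K$. It holds with $\omega_K$ in place of $\omega$, an event $\mathcal E_0$ of probability tending to $1$, and $p=\lceil3/\epsilon\rceil$.

Choose $\Delta\to0$ so slowly that
\begin{equation}
\mathcal E=\mathcal E_0\cap\{|\sigma^2-1|\le\Delta/2\}\cap\{\|\D\tht\|^2\ge1-\delta\}
\end{equation}
has probability tending to $1$. A projector does not increase distances. For $\x'\in\mathcal E$ this gives
\begin{equation}
1-\omega^2=\operatorname{dist}(\tht',\R\tht)^2\ge\operatorname{dist}(\D\tht',\R\D\tht)^2\ge(1-\delta)(1-\omega_K^2).
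\end{equation}

Apply Lemma \ref{lem:second} with $\bar\sigma^2=1+\Delta/2$, $l=\lceil\delta N\rceil$, $\Psi(\x)=\x^{\otimes2l}$ and $\Phi=(\y/\|\y\|)^{\otimes2l}$. Together with \eqref{holder} and \eqref{F2}, it yields
\begin{equation}
\big(\E[\one_{\mathcal E}\,\rho^l]\big)^2\le e^{o(N)}(1-\delta)^{-T}\Big(\frac{2lp}N\Big)^l .
\end{equation}
Taking the $2l$-th root and using Jensen's inequality, we get
\begin{equation}
\limsup\E\rho\le(1-\delta)^{-1/(2q\delta)}\sqrt{2p\delta}.
\end{equation}
The integer $p$ does not depend on $\delta$, so the right-hand side tends to $0$ with $\delta$.
\end{proof}

\appendices
\section{Reminder on Quadratic Forms and Martingales}

For symmetric $\A$, the variable $\xt^\top\A\xt$ has mean $\Tr\A$ and
\begin{equation}\label{F1}
\operatorname{Var}(\xt^\top\A\xt)=\frac{2N}{N+2}\Big(\Tr\A^2-\frac{(\Tr\A)^2}N\Big)\le2\Tr\A^2 .
\end{equation}
In particular $\xt^\top\A\xt=(1+o_P(1))\Tr\A$ when $\A$ is diffuse.

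For integers $p,l\ge1$,
\begin{equation}\label{F2}
\|\xt^\top\B\xt'\|_{L^{2p}}\le(2p-1)\|\B\|_F,\qquad \E\ip{\x}{\x'}^{2l}\le(2l/N)^l .
\end{equation}
For standard Gaussian vectors, the first bound is the hypercontractive inequality $\|Z\|_{L^{2p}}\le(2p-1)\|Z\|_{L^2}$ for polynomials of degree two \cite[Chapter 5]{janson}. Replacing them by $\xt,\xt'$ can only lower the moment, because $\E\|\g\|^{2p}\ge N^p$. The second bound follows from the exact value $(2l-1)!!/[N(N+2)\cdots(N+2l-2)]$.

Let $\g$ be standard Gaussian, $\tht$ a unit vector and $z=\ip{\g}{\tht}$. For a matrix or vector $\V$ with $N$ rows, put
\begin{equation}
J(\V)=\|\V\|_F^2+4\|\V^\top\tht\|^2 .
\end{equation}
For any square $\A$, and any $\Um$ with $\Um\tht=\mathbf 0$,
\begin{align}
&\E[(z^2-1)\g^\top\A\g]=2\tht^\top\A\tht,\qquad \|\g^\top\A\g\|_{L^p}\le K_p\|\A\|_*,\label{G1}\\
&\E\big[(z^2-1)^2\|\Um\g\|^2\|\V^\top\g\|^2\big]=2\|\Um\|_F^2J(\V)+4\|\Um\V\|_F^2 .\label{G2}
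\end{align}
The inequality follows from the singular value decomposition and the triangle inequality. For the two identities, write $\g=z\tht+\g_\perp$ and use Wick's formula, with $\E(z^2-1)^2=2$ and $\E z^2(z^2-1)^2=10$.

Finally, let $Z_k$ be an adapted process, $\Delta Z_k=Z_k-Z_{k-1}$, and $\nu\le H=O(n)$ a stopping time. Write $\E_{k-1}$ for the expectation given the past.
\begin{itemize}
\item[(M1)] If $|\E_{k-1}\Delta Z_k|\le\alpha/n$ and $\E_{k-1}(\Delta Z_k)^2\le\alpha^2/n$ for $k\le\nu$, then $\max_{k\le\nu}|Z_k-Z_0|=O_P(\alpha)$. This follows from Doob's inequality.
\item[(M2)] If $Z_k\ge0$ and $\E_{k-1}\Delta Z_k\le O(Z_{k-1}+\alpha)/n$ for $k\le\nu$, then $\E Z_\nu=O(Z_0+\alpha)$. This is Gronwall's inequality for the stopped process.
\end{itemize}

\section{Some Useful Lemmas}

The first lemma is a second moment bound in the manner of \cite{mm}. It allows for the fact that $\sigma$ depends on the signal.

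\begin{lemma}\label{lem:second}
Let $\bar\sigma>0$ and $\Delta\in[0,1)$, and let $\mathcal E$ be a set of signals on which $1-\Delta\le\sigma^2/\bar\sigma^2\le1$. Let $\Psi$ be a bounded map from the sphere to a Euclidean space, with $\ip{\Psi(\x)}{\Psi(\x')}\ge0$. Let $\Phi$ be a function of the data with values in the unit ball of this space. Then
\begin{equation}
\big(\E[\one_{\mathcal E}(\x)\ip{\Phi}{\Psi(\x)}]\big)^2\le(1-\Delta^2)^{-T/2}\,
\E\Big[\one_{\mathcal E}(\x)\one_{\mathcal E}(\x')\frac{\ip{\Psi(\x)}{\Psi(\x')}}{(1-\omega^2)^T}\Big].
\end{equation}
\end{lemma}

\begin{proof}
We may condition on any independent randomness used by $\Phi$. By approximation in $L^1$, we may also assume that $\Phi$ is a continuous function of the $\av_k$ and the $\sqrt{m_k}$. It then suffices to prove the bound when $\sqrt{m_k}$ is replaced by $|\ip{\av_k}{\x}+\epsilon\xi_k|$, with independent standard Gaussian $\xi_k$, and to let $\epsilon\to0$.

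Let $\mathbb Q$ be the law under which these observations are independent of the $\av_k$ and of each other, and distributed as $|\mathcal N(0,\bar\sigma^2+\epsilon^2)|$. Let $\Lambda_\x$ be the density of the data given $\x$ with respect to $\mathbb Q$. By the Cauchy--Schwarz inequality, the left-hand side is at most
\begin{equation}
\E_{\mathbb Q}\big\|\E_\x[\one_{\mathcal E}\Lambda_\x\Psi(\x)]\big\|^2
=\E\big[\one_{\mathcal E}(\x)\one_{\mathcal E}(\x')\ip{\Psi(\x)}{\Psi(\x')}\,\E_{\mathbb Q}\Lambda_\x\Lambda_{\x'}\big].
\end{equation}

Divide the observations by $(\bar\sigma^2+\epsilon^2)^{1/2}$. Let $\pi$ be the joint density of the rescaled pair $\ip{\av}{\x}+\epsilon\xi$, $\ip{\av}{\x'}+\epsilon\xi'$. It is Gaussian, with variances $\varsigma^2,\varsigma'^2\in[1-\Delta,1]$ and a correlation $\tilde\omega$ such that $|\tilde\omega|\le|\omega|$ and $|\tilde\omega|<1$. Let $\varphi$ be the standard Gaussian density. Then $\E_{\mathbb Q}\Lambda_\x\Lambda_{\x'}=\mathcal F^T$, where a Gaussian integral gives
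\begin{equation}
\mathcal F=\frac12\sum_\pm\int_\R\frac{\pi(t,\pm t)}{\varphi(t)}\,dt=\frac12\sum_\pm\big[(1\mp\tilde\omega\varsigma\varsigma')^2-d^2\big]^{-1/2},
\qquad d=\sqrt{(1-\varsigma^2)(1-\varsigma'^2)}\le\Delta .
\end{equation}
The bracket equals $(1-d^2)(1\mp\alpha\tilde\omega)(1\mp\alpha'\tilde\omega)$, with $\alpha=\varsigma\varsigma'/(1-d)$ and $\alpha'=\varsigma\varsigma'/(1+d)$. Since $\varsigma\varsigma'+d\le1$, both numbers lie in $[0,1]$.

The Taylor coefficients of $(1-\alpha t)^{-1/2}(1-\alpha't)^{-1/2}$ are nonnegative and increase with $\alpha$ and $\alpha'$. They are therefore at most those of $(1-t)^{-1}$. The sum over signs keeps the even powers, so $\mathcal F\le(1-\Delta^2)^{-1/2}(1-\omega^2)^{-1}$.
\end{proof}

The effective rank enters through the next lemma. The proof turns the classical chi-square approximation of a quadratic form \cite{satt} into a one-sided bound.

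\begin{lemma}\label{lem:inverse}
Let $\tht$ be a fixed unit vector with $0<\tht^\top\Gm\tht\le\beta/r$, where $\beta\ge1$. Let $\omega$ be the cosine between $\tht$ and $\Gm^{1/2}\x'$, and let $r'=(1-\lambda_1)r$. For every integer $\ell\ge1$ with $2\beta\ell<r'-2$,
\begin{equation}
\E(1-\omega^2)^{-\ell}\le\Big(1-\frac{2\beta\ell}{r'-2}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Only the direction of $\Gm^{1/2}\x'$ matters, so we replace it by $\bm\xi\sim\mathcal N(\mathbf 0,\Gm)$. With $\zeta=\ip{\tht}{\bm\xi}$ and $U=\|\bm\xi-\zeta\tht\|^2$, we have $(1-\omega^2)^{-1}=1+\zeta^2/U$.

Given $\zeta$, the vector $\bm\xi-\zeta\tht$ is Gaussian with covariance $\Gm'=\Gm-\Gm\tht\tht^\top\Gm/(\tht^\top\Gm\tht)$. Its mean can only decrease the Laplace transform of $U$. By interlacing, the $i$-th eigenvalue of $\Gm'$ is at least $\lambda_{i+1}$. Hence, for $t\ge0$,
\begin{equation}
\E[e^{-tU/2}\mid\zeta]\le\det(\I+t\Gm')^{-1/2}\le\prod_{i\ge2}(1+t\lambda_i)^{-1/2}.
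\end{equation}

The function $\lambda\mapsto\lambda^{-1}\log(1+t\lambda)=\int_0^t(1+u\lambda)^{-1}du$ is convex and decreasing. Under the weights $\lambda_i/(1-\lambda_1)$, $i\ge2$, the mean of $\lambda_i$ is $(1/r-\lambda_1^2)/(1-\lambda_1)\le1/r$. Jensen's inequality gives
\begin{equation}
\sum_{i\ge2}\log(1+t\lambda_i)\ge r'\log(1+t/r).
\end{equation}
The conditional Laplace transform of $U$ is thus at most that of $\chi^2_{r'}/r$.

Negative powers are positive mixtures of decaying exponentials. So $\E[U^{-l}\mid\zeta]\le r^l/\prod_{i=1}^l(r'-2i)$ for $l\le\ell$. Also $\E\zeta^{2l}\le l!\,(2\beta/r)^l$. The binomial formula now gives
\begin{equation}
\E(1+\zeta^2/U)^\ell\le\sum_{l=0}^\ell\prod_{i=1}^l\frac{2\beta(\ell-i+1)}{r'-2i}\le\sum_{l\ge0}\Big(\frac{2\beta\ell}{r'-2}\Big)^l,
\end{equation}
because $2\ell\le r'-2$ makes the first factor of each product the largest.
\end{proof}

The last lemma describes the recursion \eqref{triple}.

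\begin{lemma}\label{lem:flow}
Let $n\to\infty$. Let $\g_k$ be independent standard Gaussian vectors, $\tht$ a unit vector and $z_k=\ip{\g_k}{\tht}$. Let $w_k=z_k^2-1+e_k$ be adapted, with $(\E_{k-1}|e_k|^p)^{1/p}\le K_pn^{-1/2}$ for all $p$. Let $\Q_0$ be symmetric, with $\Q_0\tht=\mathbf 0$, $\|\Q_0\|=o(n^{-1/2})$ and $2n\|\Q_0\|_F^2\to c\in(0,1)$. Consider
\begin{equation}\label{flow}
\V_k=(\I+w_k\Q_{k-1}\g_k\g_k^\top)\V_{k-1},
\end{equation}
where $\Q_k$ is itself the solution started from $\Q_0$. All initial conditions are deterministic. Fix $\beta<1/c$, and put $H=\lfloor\beta n\rfloor$ and $G_k=(1-ck/n)^{-1}$. The following hold uniformly in $k\le H$.
\begin{itemize}
\item[(a)] Every solution satisfies $J(\V_k)=(G_k+o_P(1))J(\V_0)$.
\item[(b)] If $\|\V_0\|=o(\|\V_0\|_F)$, then $\|\V_k\|=o_P(\|\V_0\|_F)$.
\item[(c)] If $\vv_k$ is a vector solution with $\ip{\vv_0}{\tht}=1$, and $j=J(\vv_0)$, then $\sum_{i\le k}w_i\ip{\g_i}{\vv_{i-1}}^2=2k+O_P(j\sqrt n)$.
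\item[(d)] Let moreover $\X_0=\Q_0\W^\top$ and $F=\|\X_0\|_F^2$, with $\|\X_0\|^2=o(F)$. Then $\sv_k=\W(\vv_k-\vv_0)$ satisfies $\|\sv_k\|^2=2jF(kG_k+o_P(n))$. Also $\ip{\tv}{\sv_k}=o_P(\sqrt{njF})$ for each deterministic unit vector $\tv$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrices $\Q_k$ remain symmetric with $\Q_k\tht=\mathbf 0$, so $\V_k^\top\tht$ is constant. Put
\[
\psi_k=\|\Q_k\|_F^2,\qquad J_k=J(\V_k),\qquad \Lambda=\frac2{1-c\beta},\qquad \delta=\big(n\|\Q_0\|^2+1/n\big)^{1/8}.
\]
Then $\delta\to0$ and $\delta\ge n^{-1/8}$. Let $\nu$ be the first time at which $\psi_k>\Lambda\psi_0$, or $J_k>\Lambda J_0$, or $\|\Q_k\|>\delta/\sqrt n$, and let $\nu=H$ if there is none. We consider one step $k\le\nu$ and drop the indices. The current state then satisfies $\psi=O(1/n)$, $J=O(J_0)$ and $\|\Q\|\le\delta/\sqrt n$. Moments are conditional on the past.

\emph{The Frobenius norm.} We have
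\begin{equation}
\Delta J=2w\,\g^\top\V\V^\top\Q\g+w^2\|\Q\g\|^2\|\V^\top\g\|^2 .
\end{equation}
In the first term, the part $z^2-1$ of $w$ has mean zero, by \eqref{G1} and $\Q\tht=\mathbf 0$. Since $\|\V\V^\top\Q\|_*\le J\|\Q\|$, this term has mean $O(\delta J_0/n)$ and $L^2$ norm $O(\delta J_0/\sqrt n)$. By \eqref{G2}, the second term has mean $2\psi J+O(\delta^2J_0/n)+O(n^{-3/2}J_0)$. Its $L^2$ norm is $O(J_0/n)$.

Put $\Pi_k=\prod_{i<k}(1+2\psi_i)$, which is predictable and bounded up to time $\nu$. By (M1) applied to $J_k/\Pi_k$,
\begin{equation}\label{JPi}
J_k=(\Pi_k+O_P(\delta))J_0,\qquad k\le\nu .
\end{equation}
The same argument for $\V=\Q$ gives $\psi_k=(\Pi_k+O_P(\delta))\psi_0$. Consequently
\[
\frac1{\Pi_{k+1}}-\frac1{\Pi_k}=-\frac{2\psi_k}{\Pi_{k+1}}=-2\psi_0(1+o_P(1))
\]
uniformly in $k<\nu$. Summing gives $\Pi_k=G_k+o_P(1)$. With probability tending to $1$, neither of the first two conditions therefore triggers $\nu$.

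\emph{The operator norm.} Let $\Pm=\V^\top\V$, so that $\|\V\|^4\le\|\Pm\|_F^2$. We have $\Delta\|\Pm\|_F^2=2\Tr(\Pm\,\Delta\Pm)+\|\Delta\Pm\|_F^2$, where
\begin{align}
\Tr(\Pm\,\Delta\Pm)&=2w\,\g^\top\V\Pm\V^\top\Q\g+w^2\|\Q\g\|^2\,\g^\top\V\Pm\V^\top\g,\\
\|\Delta\Pm\|_F&\le2|w|\,\|\V^\top\Q\g\|\,\|\V^\top\g\|+w^2\|\Q\g\|^2\|\V^\top\g\|^2 .
\end{align}
The matrix $\V\Pm\V^\top$ is positive semidefinite with trace $\|\Pm\|_F^2$. Using \eqref{G1} as before,
\begin{equation}\label{P}
\E\,\Delta\|\Pm\|_F^2\le O\Big(\frac{\|\Pm\|_F^2}n+\|\Q\V\|_F^2\,J_0+\frac{J_0^2}{n^2}\Big).
\end{equation}

For $\V=\Q$ we have $\|\Q\V\|_F=\|\Pm\|_F$ and $J_0=O(1/n)$. Then (M2) gives
\[
\E\|\Q_\nu\|^4=O\big(\|\Q_0\|^2/n+n^{-3}\big)=O(\delta^8/n^2).
\]
By Markov's inequality, the third condition triggers $\nu$ with probability $O(\delta^4)$. Hence $\nu=H$ with probability tending to $1$, and \eqref{JPi} proves (a).

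For a general $\V$, insert $\|\Q\V\|_F^2=O(\delta^2J_0/n)$ in \eqref{P}. At every stopping time not exceeding $\nu$, (M2) gives $\E\|\V\|^4=O(\|\V_0\|^2J_0+\delta^2J_0^2)$. Under the assumption of (b) this is $o(J_0^2)$. Applying it at the first time that $\|\V_k\|^2$ exceeds a fixed multiple of $J_0$ proves (b).

\emph{Part (c).} Take $\V=\vv$. By \eqref{G1}, each term of the sum has mean $2\ip{\vv}{\tht}^2+O(j/\sqrt n)=2+O(j/\sqrt n)$ and $L^2$ norm $O(j)$. Now apply (M1).

\emph{Part (d).} The matrix $\X_k=\Q_k\W^\top$ solves \eqref{flow}, with $\X_k^\top\tht=\mathbf 0$. Let $\delta$ tend to $0$ more slowly if necessary. By (a) and (b), with probability tending to $1$, the bounds
\[
J(\vv_k)\le\Lambda j,\qquad \|\X_k\|_F^2\le\Lambda F,\qquad \|\X_k\|^2\le\delta^2F
\]
hold for all $k\le H$. We stop when one of them fails, or when $\|\sv_k\|^2>2\beta\Lambda njF$.

The increment is $\Delta\sv=w\ip{\g}{\vv}\X^\top\g$. For a unit vector $\tv$ that depends only on the past, \eqref{G1} and $\X^\top\tht=\mathbf 0$ give
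\begin{equation}\label{proj}
|\E\ip{\tv}{\Delta\sv}|=O\big(\delta\sqrt{jF/n}\big),\qquad \E\ip{\tv}{\Delta\sv}^2=O(\delta^2jF).
\end{equation}
By (M1), $\ip{\tv}{\sv_k}=O_P(\delta\sqrt{njF})$ up to the stopping time, for deterministic $\tv$.

Next, $\Delta\|\sv\|^2=2\ip{\sv}{\Delta\sv}+\|\Delta\sv\|^2$. By \eqref{proj}, the first term has mean $O(\delta jF)$ and $L^2$ norm $O(\delta\sqrt n\,jF)$. By \eqref{G2} with $\Um=\X^\top$, the second has mean $2\|\X\|_F^2J(\vv)+O(\delta jF)$. Its $L^2$ norm is $O(jF)$. Using (M1) and then (a), we find that, up to the stopping time,
\begin{equation}
\|\sv_k\|^2=2\sum_{i<k}\|\X_i\|_F^2J(\vv_i)+O_P(\delta njF)=2jF\Big(\sum_{i<k}G_i^2+o_P(n)\Big).
\end{equation}
Finally, $\sum_{i<k}G_i^2=kG_k+O(1)$ and $kG_k\le\beta\Lambda n/2$. So the bound on $\|\sv_k\|$ is not reached, with probability tending to $1$, and (d) follows.
\end{proof}

\end{document}
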